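\documentclass[11pt,a4paper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defA}{Definition A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Galois families of weight one Hilbert modular forms\\ in every odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

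\begin{abstract}
For every odd prime power $q\ge 7$, we construct an infinite Galois family of non-liftable Katz eigenforms of parallel weight one with projective image $\PGL_2(\F_q)$, over an explicit real cyclotomic field. If $q=p$ is prime, then $p$ splits completely in that field. The families have three branch points. We prove that any family of this kind needs a base field of degree $\gg p/\log\log p$, and that there is none over $\Q$ for $p\ge 23$.

MSC Classification: 11F80, 11F41, 12F12, 12E30.
\end{abstract}

\section{Introduction}

The Galois representation of a weight one Katz eigenform over $\ol{\F}_p$ is unramified at $p$. Unlike an Artin representation, it can have a large projective image, and the form then has no lift to weight one in characteristic zero. Individual examples were found by computer, by Mestre, Buzzard \cite{Buz} and Schaeffer \cite{Sch} over $\Q$, and by Van Hirtum \cite{VH} for Hilbert modular forms.

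Arias-de-Reyna, Legrand and Wiese \cite{ALW} raised the question whether a given characteristic $p$ admits infinitely many such forms with distinct projective representations. They settled it for $p\in\{3,5,7,11\}$ by means of \emph{Galois families}, and observed that this notion makes sense over other base fields. We use the following version.

\begin{defA}
Let $F$ be a totally real field and $G\subset\PGL_2(\ol{\F}_p)$ a finite subgroup. A set of mod $p$ Hilbert eigenforms over $F$ is a \emph{regular projective $G$-Galois family} if all its members have projective image conjugate to $G$, and the fields cut out by their projective representations are specialisations of a single $F$-regular Galois extension $E/F(T)$ of group $G$.
\end{defA}

The examples in \cite{ALW} are obtained one group at a time. Our main result is a uniform construction, which covers every odd characteristic and gives images of unbounded size in each of them.

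\begin{thmB}
Let $q\ge7$ be a power of an odd prime $p$, and let $m$ be the odd one of the two integers $(q\pm1)/2$. Let $F$ be a totally real field, unramified at $p$, which contains $\zeta_m+\zeta_m^{-1}$. Then there is an infinite regular projective $\PGL_2(\F_q)$-Galois family over $F$, with three branch points, consisting of Katz eigenforms of parallel weight one and level prime to $p$. The fields cut out by their projective representations are pairwise linearly disjoint over $F$. No member lifts to a holomorphic eigenform of parallel weight one, in any level.
\end{thmB}

One may always take $F=\Q(\zeta_m+\zeta_m^{-1})$. For $q=p$, this field has degree less than $(p+1)/4$, and $p$ splits completely in it. The local condition at $p$ is therefore exactly the one that occurs over $\Q$.

Theorem B does not answer the question of \cite{ALW} over $\Q$ itself, because the base field grows with $q$. Our second result shows that this growth is forced for extensions with three branch points.

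\begin{thmC}
Let $q$ be a power of a prime $p\ge7$, let $F$ be a number field, and let $E/F(T)$ be an $F$-regular Galois extension with three branch points and group $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$. Suppose that the specialisation at some $t_0\in F$, not a branch point, is unramified above $p$. Then there is an integer $n\ge p-1$ with $\varphi(n)\le 12\,[F:\Q]$. In particular,
\[ [F:\Q]\gg p/\log\log p \]
with an absolute constant. If $F=\Q$, then $p\le19$.
\end{thmC}

Thus, for $q=p$, the degree in Theorem B is optimal among three-point families up to a factor $O(\log\log p)$. Theorem C also applies to the rigid extensions of $\Q(T)$ discussed at the end of \cite{ALW}: for $p\ge23$, their Galois families contain no form of weight one.

If no control of the base field is required, then forms as in Theorem B can be obtained from Moret-Bailly's theorem and potential modularity (see \cite{Cal} and \cite{Tay}). That method yields neither an explicit field nor an infinite family over one field.

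Our extension $E/F(T)$ is built in \S3 from the curves with real multiplication studied by Tautz--Top--Verberkmoes \cite{TTV} and Darmon \cite{Dar00}. We descend their torsion along an involution, as Shih \cite{Shi} did for modular curves. This produces an inertia group which is a full maximal torus of $\PGL_2(\F_q)$. Near the corresponding branch point, the ramification at $p$ can be cancelled by a Kummer extension. In contrast to the specialisation criteria used in \cite{ALW} and \cite{KLN}, no good reduction at $p$ is needed.

In \S4, we prove modularity and deduce Theorem B. The idea of propagating modularity along congruences between rigid local systems is due to Darmon \cite{Dar99}; see \cite{GPR} and \cite{Hyp} for recent developments. We give a direct argument that is compatible with our local conditions. Theorem C is proved in \S5.

\section{Basics}

This section collects the results that we quote, together with three elementary lemmas. We write $\G_k$ for the absolute Galois group of a field $k$, and we fix embeddings of $\ol{\Q}$ into $\C$ and into every $\ol{\Q}_\ell$. For a root of unity $\eta$, we put $\eta^+=\eta+\eta^{-1}$.

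\subsection{Galois representations and Hilbert modular forms}

Let $F$ be totally real. An $\ell$-adic representation of $\G_F$ is \emph{modular} if it is attached to a cuspidal Hilbert eigenform of parallel weight at least two. A mod $\ell$ representation is \emph{modular} if it is the reduction of a modular one. Both notions are stable under twisting by characters of finite order.

A \emph{Katz eigenform of parallel weight one} is a geometric Hilbert modular form of that weight over $\ol{\F}_p$, of level prime to $p$, which is an eigenvector for almost all Hecke operators. Its Galois representation is unramified above $p$ \cite{DW}. We need the following converse, which is due to Gross \cite{Gro} for $F=\Q$.

\begin{thm}[Gee--Kassaei {\cite[Theorem 1]{GK}}]\label{thm:GK}
Let $p>2$ be unramified in $F$. Let $\ol\rho:\G_F\to\GL_2(\ol{\F}_p)$ be modular, with irreducible restriction to $\G_{F(\zeta_p)}$. If $p=3$ (resp., $p=5$), assume that the projective image of this restriction is not $\PSL_2(\F_3)$ (resp., $\PSL_2(\F_5)$ or $\PGL_2(\F_5)$). Suppose that, at each $v\mid p$, $\ol\rho$ is unramified with distinct Frobenius eigenvalues. Then $\ol\rho$ is attached to a Katz eigenform of parallel weight one.
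\end{thm}

We also use the following modularity theorems.

\begin{thm}\label{thm:mod}
Let $L$ be a totally real field.

\noindent{\rm(1)} An elliptic curve over $L$ is modular if its mod $5$ representation is absolutely irreducible on $\G_{L(\zeta_5)}$.

\noindent{\rm(2)} Let $\ell$ be odd. Let $\rho:\G_L\to\GL_2(\ol{\Q}_\ell)$ be finitely ramified and potentially Barsotti--Tate above $\ell$, with cyclotomic determinant. Suppose that $\ol\rho$ is modular and that $\ol\rho(\G_{L(\zeta_\ell)})$ contains a conjugate of $\SL_2(\F_{\ell^a})$ with $\ell^a\ge7$. Then $\rho$ is modular.

\noindent{\rm(3)} Let $L/F$ be a solvable Galois extension and $\rho:\G_F\to\GL_2(\ol{\Q}_\ell)$ a continuous representation. If $\rho|_{\G_L}$ is irreducible and modular of parallel weight two, then $\rho$ is modular.
\end{thm}

Part (1) is \cite[Theorem 3]{FLS}. Part (2) is the theorem of Kisin \cite{Kis} and Gee \cite{Gee}, whose hypothesis on ordinary lifts was removed in \cite{BLGG}. Part (3) follows from cyclic base change; see \cite[Lemma 1.4]{BLGHT}.

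\subsection{Matrices}

\begin{lem}\label{lem:mat}
Let $k$ be an algebraically closed field of characteristic different from $2$.

\noindent{\rm(1)} Let $(M_0,M_1)$ and $(M_0',M_1')$ be pairs in $\GL_2(k)$ such that $M_0$, $M_1$, $M_0M_1$ have the same characteristic polynomials as $M_0'$, $M_1'$, $M_0'M_1'$. If one pair is irreducible, then the pairs are conjugate.

\noindent{\rm(2)} Let $U,U'$ be unipotent with $\tr(UU')=2+\lambda$ and $\lambda\ne0$. Then $(U,U')$ is conjugate to
$\left(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)\right)$.
This pair is irreducible and has trivial centraliser in $\PGL_2(k)$. If $k=\ol{\F}_\ell$ and $\F_\ell(\lambda)\neq\F_9$, then it generates $\SL_2(\F_\ell(\lambda))$.
\end{lem}

\begin{proof}
(1) By the Cayley--Hamilton theorem, the given data determine the characteristic polynomial of every word in $M_0,M_1$. Now apply the Brauer--Nesbitt theorem.

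(2) As $\lambda\ne0$, the two matrices have no common fixed vector. Suitably scaled fixed vectors give the required basis. The last assertion is a theorem of Dickson \cite[Theorem 2.8.4]{Gor}.
\end{proof}

\begin{lem}\label{lem:ext}
Let $\Delta$ be a normal subgroup of a group $\Gamma$, and let $\phi:\Delta\to P$ be a homomorphism whose image has trivial centraliser in $P$. Then $\phi$ has at most one extension to $\Gamma$. It has one if every $\Gamma$-conjugate of $\phi$ is $P$-conjugate to $\phi$.
\end{lem}

\begin{proof}
An extension must send $\gamma$ to the unique $g\in P$ with $\phi(\gamma\delta\gamma^{-1})=g\phi(\delta)g^{-1}$ for all $\delta\in\Delta$. If $g$ always exists, then its uniqueness shows that $\gamma\mapsto g$ is a homomorphism extending $\phi$.
\end{proof}

\subsection{Function field extensions}

For a representation of $\G_{k(T)}$, the word \emph{geometric} refers to its restriction to $\G_{\ol k(T)}$. If it is unramified at $T=t$, then restriction to a decomposition group gives its \emph{specialisation}, a representation of $\G_k$. The specialisation of a finite Galois extension $M/k(T)$ is denoted by $M_t/k$.

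Let $k$ be a number field and $\Sigma$ a finite set of places. Hilbert's irreducibility theorem holds with weak approximation: the $t\in k$ with $\Gal(M_t/k)=\Gal(M/k(T))$ are dense in $\prod_{v\in\Sigma}k_v$ \cite{Eke}.

The next lemma describes the specialisations near a branch point over a $p$-adic field $K$. Given $e\ge1$ and $x\in K^\times$, define $\kappa_x:\G_K\to\Z/e\Z$ by $\sigma(x^{1/e})=\zeta_e^{\kappa_x(\sigma)}x^{1/e}$. Let $\varepsilon$ be the cyclotomic character.

\begin{lem}\label{lem:puiseux}
Let $\phi:\G_{K(X)}\to G$ be a continuous homomorphism to a finite group, with ramification index $e$ at $X=0$. There exist an inertia generator $h\in G$ at $X=0$ and a homomorphism $\psi:\G_K\to G$ satisfying $\psi(\sigma)h\psi(\sigma)^{-1}=h^{\varepsilon(\sigma)}$, such that the specialisation of $\phi$ at every sufficiently small $x\in K^\times$ is conjugate to
\[ \sigma\longmapsto h^{\kappa_x(\sigma)}\psi(\sigma). \]
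\end{lem}

\begin{proof}
The field cut out by $\phi$ embeds into $K'((X^{1/e}))$ for some finite Galois extension $K'/K$ containing $\zeta_e$. The group of $K'((X^{1/e}))$ over $K((X))$ is $\mu_e\rtimes\Gal(K'/K)$, and its map to $G$ defines $h$ and $\psi$. The conjugates of a primitive element are algebraic Laurent series in $X^{1/e}$. For small $x$, they therefore converge at $x^{1/e}$, to distinct values. An element $\sigma\in\G_K$ permutes these values in the same way as $(\zeta_e^{\kappa_x(\sigma)},\sigma)$ permutes the series.
\end{proof}

\section{Construction of the function field extension}

In this section, we construct the extension underlying Theorem B and find specialisations of it that are unramified at $p$.

\subsection{Abelian varieties with real multiplication}

Let $n\ge3$ be odd and let $S$ be an indeterminate. The curve
\[ X_n:\quad w^2=z^{2n}-Sz^n+1 \]
is smooth for $S\ne\pm2,\infty$. It has the automorphisms $\delta(z,w)=(\zeta_nz,w)$ and $\iota(z,w)=(1/z,w/z^n)$, which satisfy $\iota\delta\iota=\delta^{-1}$. Define the polynomial $D_n$ by $D_n(z+1/z)=z^n+z^{-n}$. With $x=z+1/z$ and $y=w(z+1)/z^{(n+1)/2}$, the quotient of $X_n$ by $\iota$ is
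\[ C_n:\quad y^2=(x+2)(D_n(x)-S). \]

The forms $z^{j-1}dz/w$, for $1\le j\le n-1$, are a basis of the holomorphic differentials on $X_n$. Hence every $n$-th root of unity other than $1$ has multiplicity two as an eigenvalue of $\delta$ on $H^1(X_n)$. The involution $\iota$ exchanges the eigenspaces with inverse eigenvalues.

The primitive eigenvalues thus define an isogeny factor $A_n$ of the Jacobian of $C_n$, of dimension $\varphi(n)/2$. On it, $\delta+\delta^{-1}$ induces real multiplication by $\Q(\zeta_n^+)$, defined over $\Q(\zeta_n^+)(S)$. For $\eta$ of order $n$ and a prime $\ell$, let
\[ V_{\eta,\ell}:\G_{\Q(\eta^+)(S)}\longrightarrow\GL_2(\ol{\Q}_\ell) \]
be the representation on the $\eta^+$-eigenspace of the Tate module of $A_n$. Let $\ol V_{\eta,\ell}$ be its semi-simplified reduction. We denote the specialisation at $S=s$ by $V_{\eta,\ell}(s)$. For fixed $\eta$ and $s$, these form a compatible system with cyclotomic determinant \cite{Rib}.

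\begin{lem}\label{lem:mono}
{\rm(1)} The representation $V_{\eta,\ell}$ is unramified outside $S=\pm2,\infty$. Its local monodromy is unipotent at $S=\pm2$ and has trace $\eta^+$ at $\infty$.

\noindent{\rm(2)} If $s\in\ol{\Q}_\ell$ has sufficiently large absolute value, then the fibre $A_n(s)$ has potentially good reduction.
\end{lem}

\begin{proof}
(1) Geometrically, $V_{\eta,\ell}$ is the $\eta$-eigenspace of $\delta$ in the homology of $X_n$. At $S=\pm2$, the curve $X_n$ acquires only ordinary double points, so the monodromy is unipotent.

Near $\infty$, put $S=u^{-n}$, $Z=uz$ and $W=u^nw$. The equation becomes $W^2=Z^{2n}-Z^n+u^{2n}$. The stable fibre at $u=0$ consists of the normalisation of $W^2=Z^n(Z^n-1)$ and its image under $\iota$, joined at one point. Each component has genus $(n-1)/2$, and $\eta$ occurs once in its homology. The monodromy $u\mapsto\zeta_nu$ acts on the first component as $\delta^{\pm1}$. Since it commutes with $\iota$, it acts on the second as $\delta^{\mp1}$. Its eigenvalues on the $\eta$-eigenspace are therefore $\eta$ and $\eta^{-1}$.

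(2) After rescaling $x$ and $y$, the curve $C_n$ becomes
\[ y^2=(x+2u)\bigl(u^nD_n(x/u)-1\bigr). \]
At $u=0$, this is the smooth curve $y^2=x(x^n-1)$. Its Jacobian has complex multiplication, hence potentially good reduction. It therefore defines an $\ell$-integral point of the coarse moduli scheme of principally polarised abelian varieties. Integrality is an open condition in the $\ell$-adic topology, so it persists for small $u$.
\end{proof}

\subsection{Descent along an involution}

From now on, and until the end of \S4, we keep the notation of Theorem B. We put $G=\PGL_2(\F_q)$ and $T=S^2$. Note that $m\ge3$, that $p\nmid m$, and that the reduction of $\zeta_m^+$ lies in $\F_q\setminus\{2\}$.

Let $V$ and $\ol V$ be the restrictions of $V_{\zeta_m,p}$ and $\ol V_{\zeta_m,p}$ to $\G_{F(S)}$. By Lemmas \ref{lem:mono}(1) and \ref{lem:mat}(2), their geometric images are irreducible and have trivial projective centraliser.

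Pulling back by $S\mapsto-S$ does not change the local traces. By Lemma \ref{lem:mat}(1), it does not change the geometric isomorphism classes of $V$ and $\ol V$. By the uniqueness in Lemma \ref{lem:ext}, it then preserves the conjugacy classes of their projectivisations on all of $\G_{F(S)}$. By the existence in the same lemma, these projectivisations extend to
\[ P:\G_{F(T)}\to\PGL_2(\ol{\Q}_p)\qquad\text{and}\qquad \ol P:\G_{F(T)}\to\PGL_2(\ol{\F}_p). \]
Both are continuous and unramified outside $T=0,4,\infty$. Let $E$ be the field cut out by $\ol P$.

\begin{prop}\label{prop:E}
The extension $E/F(T)$ is $F$-regular, and the image of $\ol P$ is conjugate to $G$. The inertia groups at $0$, $4$, $\infty$ have orders $2$, $p$, $2m$.
\end{prop}

\begin{proof}
Choose geometric inertia generators with $\gamma_0\gamma_4\gamma_\infty=1$. The geometric image of $\ol V$ is generated by the unipotent matrices $U=\ol V(\gamma_4)$ and $U'=\ol V(\gamma_0\gamma_4\gamma_0^{-1})$, and $\tr(U'U)$ is the reduction of $\zeta_m^+$.

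We have $\ol P(\gamma_0)^2=1$, because $\ol V$ is unramified at $S=0$. We have $\ol P(\gamma_0)\ne1$, because $U\neq U'$. A lift $J\in\SL_2(\ol{\F}_p)$ of $\ol P(\gamma_0)$ therefore satisfies $J^2=-1$. The matrices $JUJ^{-1}$ and $U'$ are unipotent and have the same projective image, so they are equal. Hence
\[ (JU)^2=-U'U. \]
If $\alpha^{\pm1}$ are the eigenvalues of $JU$, then their ratio $\alpha^2$ is the reduction of $-\zeta_m^{\pm1}$. As $m$ is odd, $\ol P(\gamma_\infty)$ has order $2m=q\pm1$.

Let $H$ be the geometric image of $\ol P$. It is irreducible, has order divisible by $p$, and contains an element of order $2m\ge6$. By Dickson's classification, it is conjugate to $\PSL_2(\F_{q'})$ or $\PGL_2(\F_{q'})$ for some power $q'$ of $p$.

The images of $U$ and $U'$ generate a subgroup of $H$ of index at most two. This subgroup contains $\PSL_2(\F_{q'})$, and it embeds into $\PSL_2(\F_q)$ by Lemma \ref{lem:mat}(2). Thus $q'\le q$. An element of order prime to $p$ has order at most $q'+1$ in $\PGL_2(\F_{q'})$, and at most $(q'+1)/2$ in $\PSL_2(\F_{q'})$. Since $2m\ge q-1$ and $q\ge7$, the only possibility is $H=G$, after conjugation.

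Finally, $G$ is its own normaliser in $\PGL_2(\ol{\F}_p)$. So the full image of $\ol P$ equals the geometric one.
\end{proof}

\subsection{Removing the ramification at $p$}

\begin{prop}\label{prop:local}
Let $v\mid p$ be a place of $F$. There is an unbounded open subset $\Omega_v\subset F_v$ such that, for $t\in\Omega_v$, the specialisation $\ol P_t:\G_{F_v}\to G$ is unramified and sends Frobenius to a non-trivial element of order prime to $p$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:puiseux} with $X=1/T$ and $e=2m$, and put $x=1/t$. The group $C=\langle h\rangle$ has order $q\pm1$, so it is a maximal torus of $G$. It is its own centraliser, and its normaliser is dihedral of order $4m$. For small $x$, the image of $\ol P_t$ lies in this normaliser and thus has order prime to $p$.

The inertia group $I_v$ acts trivially on $\mu_{2m}$. Hence $\psi(I_v)$ centralises $h$, which forces $\psi(I_v)\subset C$. Let $\pi$ be a uniformiser of $F_v$. Tame inertia is procyclic and $\kappa_\pi$ maps it onto $\Z/2m\Z$. So there is an integer $j$ with $\psi=h^{j\kappa_\pi}$ on $I_v$. For small $x$, we obtain
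\[ \ol P_t(\sigma)=h^{(v(x)+j)\kappa_\pi(\sigma)}\qquad(\sigma\in I_v). \]
This is trivial whenever $v(x)\equiv-j\pmod{2m}$.

Fix such an $x$, and let $\sigma$ be a lift of Frobenius. If $\psi(\sigma)\notin C$, then $\ol P_t(\sigma)\ne1$. If $\psi(\sigma)\in C$, then $\varepsilon(\sigma)\equiv1\pmod{2m}$, that is, $\mu_{2m}\subset F_v$. In this case there is a unit $a$ with $\kappa_a(\sigma)\ne0$, and at least one of $x$ and $ax$ gives a non-trivial Frobenius.

We have found a coset of $(F_v^\times)^{2m}$ in which all sufficiently small $x$ have the required properties. Let $\Omega_v$ be the set of their inverses.
\end{proof}

\section{Infinite Galois families of non-liftable weight one eigenforms}

The aim of this section is to prove Theorem B. We first link $V$ to an elliptic curve by congruences in odd characteristics, keeping all residual images large.

\subsection{A chain of congruences}

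Choose a prime $r\ge7$ that does not divide $m$. Consider the sequence $\eta_0,\dots,\eta_d$ of roots of unity given by
\[ \zeta_m,\quad \zeta_m\zeta_r,\quad\dots,\quad\zeta_r,\quad\zeta_3\zeta_r,\quad\zeta_3, \]
where the primary components of $\zeta_m$ are removed one at a time along the dots. For $0\le i<d$, the order of $\eta_i/\eta_{i+1}$ is a power of a prime $\ell_i$ dividing $3mr$. Put $F'=F(\zeta_{3mr}^+)$. This field is totally real and contains every $\eta_i^+$.

\begin{lem}\label{lem:chain}
Let $0\le i<d$ and $\ell=\ell_i$. As representations of $\G_{F'(S)}$, $\ol V_{\eta_i,\ell}$ and $\ol V_{\eta_{i+1},\ell}$ are twists of each other by a character of $\G_{F'}$. Their geometric image is conjugate to $\SL_2(\F_{\ell^a})$ with $\ell^a\ge7$.
\end{lem}

\begin{proof}
The roots $\eta_i$ and $\eta_{i+1}$ have the same reduction $\ol\eta\in\ol{\F}_\ell$. Its order is $m$ at the first step and $3$ at the last step, and at these two steps $\ell=r$. At all other steps, its order is divisible by $r$. In every case $\ol\eta^+\ne2$.

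Write $\F_\ell(\ol\eta^+)=\F_{\ell^a}$. If $\ell\in\{3,5\}$, then $\ell^a\equiv\pm1\pmod{2r}$, so $\ell^a\ge13$. Thus we always have $\ell^a\ge7$ and $\ell^a\ne9$.

By Lemmas \ref{lem:mono}(1) and \ref{lem:mat}, the two representations are geometrically isomorphic, with the stated image. Schur's lemma shows that they differ by a character of $\G_{F'}$.
\end{proof}

In the same way, $\ol V_{\zeta_3,5}$ has geometric image $\SL_2(\F_5)$.

Let $M/F(T)$ be a finite Galois extension which contains $E$, $S$ and $\zeta_{15mr}$, and which trivialises $\ol V$, $\ol V_{\zeta_3,5}$ and the representations of Lemma \ref{lem:chain}. Call $t\in F$ \emph{admissible} if it is not a branch point of $M/F(T)$ and the following four conditions hold:

\smallskip
(a) $\Gal(M_t/F)=\Gal(M/F(T))$,

(b) $t$ is totally positive,

(c) at each $v\mid 3mr$, $|t|_v$ is so large that Lemma \ref{lem:mono}(2) applies to $s=\pm\sqrt t$ for all $n\mid 3mr$, $n>1$,

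(d) $t\in\Omega_v$ for each $v\mid p$.

\smallskip\noindent
Conditions (c) and (d) are compatible even when $p\mid3mr$, because $\Omega_v$ is unbounded. Hilbert's irreducibility theorem with weak approximation therefore provides admissible elements, for every choice of $M$.

\begin{prop}\label{prop:modular}
If $t$ is admissible, then $\ol P_t$ is the projectivisation of a modular representation $\ol\rho:\G_F\to\GL_2(\ol{\F}_p)$.
\end{prop}

\begin{proof}
Put $s=\sqrt t$ and $L=F'(s)$. This field is abelian over $F$, and it is totally real by (b). We regard all specialisations at $s$ as representations of $\G_L$. For $\ol V_{\zeta_3,5}$ and for each representation of Lemma \ref{lem:chain}, condition (a) ensures that the image of $\G_{L(\zeta_\ell)}$ in the specialisation contains the geometric image. The same holds for the image of $\G_L$ under $\ol V(s)$.

We show by descending induction on $i$ that the compatible system $(V_{\eta_i,\ell}(s))_\ell$ is modular. For $i=d$, it is the system of the elliptic curve $A_3(s)$, and Theorem \ref{thm:mod}(1) applies.

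Suppose that the claim holds for $i+1$, and put $\ell=\ell_i$. Then $\ol V_{\eta_i,\ell}(s)$ is modular by Lemma \ref{lem:chain}. By (c), $V_{\eta_i,\ell}(s)$ is potentially Barsotti--Tate above $\ell$. Theorem \ref{thm:mod}(2) shows that it is modular, and hence so is the whole system. For $i=0$, we conclude that $V(s)$ is modular over $L$.

It remains to descend to $F$. By Tate's theorem $H^2(\G_F,\Q/\Z)=0$ (see \cite[\S6]{Ser}), $P_t$ has a continuous lift to $\GL_2(\ol{\Q}_p)$ whose determinant has finite order. The $p$-adic cyclotomic character is a square up to a character of finite order. After twisting, we obtain a lift $\rho$ whose determinant is cyclotomic up to finite order.

Then $\rho|_{\G_L}$ is a twist of $V(s)$ by a character of finite order, so it is irreducible and modular. By Theorem \ref{thm:mod}(3), $\rho$ is modular. After conjugation, the projectivisation of $\ol\rho$ agrees with $\ol P_t$ on $\G_L$, where the image has trivial centraliser. By Lemma \ref{lem:ext}, the two agree on $\G_F$.
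\end{proof}

\subsection{Proof of Theorem B}

Let $t$ be admissible and let $\ol\rho$ be as in Proposition \ref{prop:modular}. By (a), its projective image is $G$, and its projectivisation cuts out $E_t$.

Let $v\mid p$. By (d) and Proposition \ref{prop:local}, $I_v$ acts by scalars and a lift of Frobenius has distinct eigenvalues. Thus $\ol\rho|_{\G_{F_v}}=\chi_v\oplus\chi_v'$, where $\chi_v/\chi_v'$ is unramified and non-trivial. By class field theory, there is a character $\chi:\G_F\to\ol{\F}_p^\times$ which agrees with $\chi_v$ on $I_v$ for all $v\mid p$.

The twist $\ol\rho\otimes\chi^{-1}$ is modular, and it is unramified with distinct Frobenius eigenvalues at every $v\mid p$. Its projective image on $\G_{F(\zeta_p)}$ contains the commutator subgroup $\PSL_2(\F_q)$ of $G$. Since $q\ge7$, all hypotheses of Theorem \ref{thm:GK} hold. We obtain a Katz eigenform $f_t$ of parallel weight one whose projective representation is $\ol P_t$.

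A holomorphic eigenform of parallel weight one has a Galois representation with finite image \cite{RT}. If such a form lifted $f_t$, then $G$ would be a quotient of a finite subgroup of $\PGL_2(\C)$. The only non-abelian composition factor of those groups is $A_5$, whereas $\PSL_2(\F_q)$ is simple of order at least $168$. So $f_t$ does not lift in any level.

Finally, suppose that $t_1,\dots,t_k$ have been chosen, and let $K$ be the compositum of the $E_{t_i}$. Enlarge $M$ so that it contains $K$. As $E/F(T)$ is regular, condition (a) makes $E_t$ linearly disjoint from $K$ over $F$ for every admissible $t$. Repeating this step gives the infinite family. \qed

\section{An obstruction for extensions with three branch points}

In this section, we prove Theorem C. We realise an arbitrary three-point extension in the torsion of an abelian variety, and then apply the following local result.

\begin{lem}\label{lem:raynaud}
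Let $L$ be a complete discretely valued field of characteristic $0$, with algebraically closed residue field of characteristic $p$ and absolute ramification index less than $p-1$. Let $\cO$ be the ring of integers of a number field, and let $\fp\mid p$ be an unramified prime of $\cO$. Let $A/L$ be a semi-stable abelian variety with an action of $\cO$ and $\dim A=\mathrm{rank}_\Z\,\cO$. Suppose that some embedding $\tau:\cO\to\cO_L$ inducing $\fp$ has a one-dimensional eigenspace in $\mathrm{Lie}(A)$. Then $\G_L$ does not act on $A[\fp]$ by scalars in $\cO/\fp$.
\end{lem}

\begin{proof}
First, suppose that $A$ has bad reduction. The character group of the toric part is a non-zero torsion-free $\cO$-module, so the reduction is purely toric. By uniformisation, the two-dimensional $\cO/\fp$-vector space $A[\fp]$ is an extension of the trivial character by the mod $p$ cyclotomic character. The latter is non-trivial by the bound on the ramification index.

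Now suppose that $A$ extends to an abelian scheme $\mathcal A$, and that $\G_L$ acts by scalars. Let $\mathcal W\subset\mathcal A[\fp]$ be the schematic closure of an $\cO/\fp$-line. The generic fibres of $\mathcal A[\fp]$ and $\mathcal W\times\mathcal W$ are $\cO$-linearly isomorphic. When the ramification index is less than $p-1$, the generic fibre functor on finite flat group schemes is fully faithful \cite[Corollaire 3.3.6]{Ray}. Hence $\mathcal A[\fp]\cong\mathcal W\times\mathcal W$, compatibly with $\cO$.

Since $\fp$ is unramified, $\cO_\fp\otimes_{\Z_p}\cO_L$ is a product of copies of $\cO_L$. We may therefore compare the $\tau$-components of the cotangent spaces at the origin. For $\mathcal A[\fp]$, this component is $\cO_L/p\cO_L$. For $\mathcal W\times\mathcal W$, it is a direct sum of two isomorphic modules. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
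Here $G$ denotes the group of $E/F(T)$. Let $b_0,b_1,b_\infty$ be the branch points, and let $F_1$ be the field they generate over $F$. It is Galois over $F$, with group contained in $S_3$. After a change of coordinate over $F_1$, the branch points become $0,1,\infty$.

Choose inertia generators with $g_0g_1g_\infty=1$. Let $e_i$ be the order of $g_i$ if this order is prime to $p$, and put $e_i=1$ if $g_i$ is unipotent. By the branch cycle lemma, $g_i^{\varepsilon(\sigma)}$ is conjugate to $g_i$ for every $\sigma\in\G_{F(b_i)}$. Comparing ratios of eigenvalues gives $\varepsilon(\sigma)\equiv\pm1\pmod{e_i}$, that is,
\begin{equation}\label{eq:bcl}
\zeta_{e_i}^+\in F(b_i).
\end{equation}

\noindent\emph{Step 1: an abelian variety.} Lift $g_0,g_1$ to matrices $M_0,M_1\in\GL_2(\ol{\F}_p)$ with eigenvalues $\{1,\lambda_0\}$ and $\{1,\lambda_1\}$. Let $\nu_1,\nu_2$ be the eigenvalues of $(M_0M_1)^{-1}$. Let $N$ be the order of the group generated by all these eigenvalues; it is prime to $p$. Let $\fp$ be the prime of $\Z[\zeta_N]$ determined by our embedding, and $\ol\zeta$ the reduction of $\zeta_N$. Choose positive integers $a,b,c$ with
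\[ \ol\zeta^{\,a}=\lambda_0\nu_1,\qquad \ol\zeta^{\,b}=\lambda_1\nu_1,\qquad \ol\zeta^{\,-c}=\nu_1. \]
Then $\gcd(a,b,c,N)=1$ and $\ol\zeta^{\,-a-b-c}=\nu_2$. None of $a$, $b$, $c$, $a+b+c$ is divisible by $N$. Otherwise some pair of diagonal matrices would have the same invariants as the irreducible pair $(M_0,M_1)$, contrary to Lemma \ref{lem:mat}(1).

Let $A$ be the part of the Jacobian of
\[ y^N=x^a(x-1)^b(x-T)^c \]
on which $\mu_N$ acts through faithful characters. It carries an action of $\Z[\zeta_N]$ over $K(T)$, where $K=F_1(\zeta_N)$. Its homology is the rank two local system of Euler's hypergeometric integral (see \cite{DM}). With the action of $\mu_N$ suitably normalised, the local monodromies at $0,1,\infty$ have eigenvalues
\[ \{1,\zeta_N^{a+c}\},\qquad\{1,\zeta_N^{b+c}\},\qquad\{\zeta_N^{-c},\zeta_N^{-a-b-c}\}. \]
These reduce to the eigenvalues of $M_0$, $M_1$, $(M_0M_1)^{-1}$. The group $G$ has trivial centraliser. Hence, by Lemmas \ref{lem:mat}(1) and \ref{lem:ext}, the projective representation on $A[\fp]$ cuts out $EK/K(T)$.

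\smallskip\noindent\emph{Step 2: choice of a place.} For an embedding $\tau:\Q(\zeta_N)\to K$, let $d_\tau\in\{0,1,2\}$ be the dimension of the $\tau$-eigenspace in $\mathrm{Lie}(A)$. The polarisation gives a monodromy-invariant hermitian form of signature $(d_\tau,2-d_\tau)$ on the corresponding eigenspace in homology. If all these forms were definite, then the monodromy group would be both discrete and bounded, hence finite. Then $G$ would be a quotient of a finite subgroup of $\PGL_2(\C)$, which is impossible for $p\ge7$.

So $d_\tau=1$ for some $\tau$. Choose a place $v$ of $K$ above $\tau(\fp)$, and let $e$ be its ramification index over $p$. As $p\nmid N$, this is also the ramification index of $v|_{F_1}$. Let $L_0$ be the completion of the maximal unramified extension of $K_v$.

\smallskip\noindent\emph{Step 3: semi-stable reduction.} Since $p\nmid N$, the variety $A$ extends to an abelian scheme over $\mathbb P^1_{\cO_{L_0}}\setminus\{0,1,\infty\}$. Fix a prime $\ell\nmid Np$. If $t_0$ meets no branch point modulo $v$, then $\G_{L_0}$ acts trivially on the $\ell$-adic Tate module of the fibre $A(t_0)$, and we choose $i\in\{0,1,\infty\}$ arbitrarily. Otherwise $t_0$ meets a unique branch point $i$. By Abhyankar's lemma, $\G_{L_0}$ then acts tamely, through the procyclic group generated by the local monodromy at $i$.

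The two eigenvalues of this local monodromy lie in $\mu_N$, and their ratio has order $e_i$. Let $L/L_0$ be the tame extension of degree $e_i$. Then $\G_L$ acts by a character $\chi:\G_L\to\mu_N$ times a unipotent representation. As $\mu_N$ acts on $A(t_0)$, we can form the twist $A'$ of $A(t_0)$ by $\chi^{-1}$. It is semi-stable over $L$ by Grothendieck's criterion.

By hypothesis, $E_{t_0}/F$ is unramified above $p$. By Step 1, $\G_L$ therefore acts by scalars on $A(t_0)[\fp]$, and hence on $A'[\fp]$. Twisting does not change $d_\tau$. Lemma \ref{lem:raynaud} now gives
\[ n:=e\,e_i\ \ge\ p-1. \]

\noindent\emph{Step 4: degrees.} By \eqref{eq:bcl}, $F_1$ contains $\Q(\zeta_{e_i}^+)$, which is unramified at $p$. Consequently,
\[ \varphi(n)\le e\,\varphi(e_i)\le 2e\,[\Q(\zeta_{e_i}^+):\Q]\le2\,[F_1:\Q]\le12\,[F:\Q]. \]
The lower bound for $[F:\Q]$ follows from $\varphi(n)\gg n/\log\log n$.

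Finally, let $F=\Q$. If $e_i\in\{1,2,3,4,6\}$, then $n\le18$, because the inertia group of $F_1/\Q$ at $v$ is a cyclic subgroup of $S_3$. Otherwise \eqref{eq:bcl} shows that $\Q(b_i)=\Q(\zeta_{e_i}^+)$ has degree $2$ or $3$. This field is Galois over $\Q$, so it equals $F_1$. Thus $e=1$ and $\varphi(e_i)\le6$, and again $n\le18$. In both cases $p\le19$.
\end{proof}

\end{document}
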